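\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\bf The statistical strength of high-dimensional Bell tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the strongest Bell test on a pair of $d$-dimensional systems yields $\log d-2\log\log d\pm O(1)$ bits of evidence per trial against local hidden variables. Evidence is measured by relative entropy, and the settings of the two parties may be correlated. It follows that, in the limit of many copies, the strength of a pure state equals its entropy of entanglement.

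The bounds previously known were $\log d$ from above and a small constant times $\log d$ from below. Our upper bound comes from a Gaussian rounding algorithm that keeps an $\Omega(\log^2 d/d)$ fraction of the probability of every outcome. Our lower bound comes from a new two-prover game with entangled value $1-d^{-\Omega(1)}$ and classical value $O(\log^2 d/d)$.
\end{abstract}

\section{Introduction}

We study how strongly a given amount of entanglement can refute classical explanations. Two players who cannot communicate receive questions $x,y$ and return answers $a,b$, all from finite sets. The table of probabilities $P(a,b|x,y)$ is their \emph{behavior}. It is \emph{local} if shared randomness suffices to produce it, and \emph{$d$-dimensional} if it can be produced by POVMs on the two halves of a state on $\C^d\otimes\C^d$. Van Dam, Gill and Gr\"unwald \cite{DGG05} define the \emph{statistical strength} of $P$, with correlated settings, as
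\[
S(P):=\max_{\pi}\ \min_{Q\text{ local}}\ \sum_{x,y}\pi(x,y)\sum_{a,b}P(a,b|x,y)\log\frac{P(a,b|x,y)}{Q(a,b|x,y)},
\]
where $\pi$ ranges over distributions on pairs of questions, and $\log$ is in base 2. This quantity, also called the relative entropy of nonlocality, is the rate at which repeated trials accumulate evidence against the best local theory. For example, in the CHSH game the questions are random bits and the players want $a\oplus b=xy$. One EPR pair lets them win with probability about $0.854$, against a classical $0.75$, and the resulting strength is about $0.046$ bits.

Let $S(d)$ be the supremum of $S(P)$ over $d$-dimensional behaviors. We determine it up to an additive constant:
\[
S(d)=\log d-2\log\log d\pm O(1).
\]

For the upper bound we round every $d$-dimensional behavior $P$ to a local behavior $Q$ with $Q\ge\Omega(\log^2d/d)\cdot P$ in every entry (Theorem~\ref{th.round}). So $d$-dimensional entanglement multiplies the winning probability of a two-prover game by at most $O(d/\log^2d)$.

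For the lower bound we give a game that can be won with probability $1-O(d^{-1/20})$ using the $d$-dimensional maximally entangled state, and only with probability $O(\log^2d/d)$ classically (Theorem~\ref{th.game}). By the rounding, no game with constant entangled value does better by more than a constant factor.

In the Appendix we deduce that the strength of $n$ copies of a pure state $\psi$ is $nE(\psi)-o(n)$, where $E(\psi)$ is the entropy of entanglement. In particular an EPR pair is asymptotically worth one full bit of evidence.

Our game uses exponentially many questions, and they are correlated. We do not determine the largest strength under independent questions, although the upper bound applies there too. We also do not know if the entangled value can be made exactly $1$.

\subsection{Other related previous work}

The problem has been approached from three directions.

\subsubsection*{Statistical strength}

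The measure goes back to Peres \cite{P00}. The search for the strongest test was begun in \cite{DGG05} and continued, for systems of dimension $d$, by Ac\'in, Gill and Gisin \cite{AGG05} and by Gill \cite{G07}. For the two-setting tests considered in \cite{AGG05}, the best state is not maximally entangled. Our result shows that, with unrestricted settings, the maximally entangled state is within $O(1)$ bits of optimal.

Strength is at most the relative entropy of entanglement (Horodecki and Murta \cite{HM15}), and so $S(d)\le\log d$. In the other direction, parallel repetition \cite{R98} of the magic square game gives $S(d)=\Omega(\log d)$. That game uses two EPR pairs and has classical value $8/9$, so its repetitions cannot certify more than $0.085\log d$ bits. We know of no earlier lower bound close to $\log d$.

\subsubsection*{Large Bell violations}

Junge et al.\ \cite{JPPVW10} bound the ratio between the $d$-dimensional and the classical value by $O(d)$. Palazuelos \cite{P14} improves this to $O(d/\sqrt{\log d})$ for the maximally entangled state, and observes that \cite{APBTA07} gives $O(d/\log d)$ if the measurements are also projective. These bounds allow Bell functionals with negative coefficients, which we do not treat.

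Buhrman, Regev, Scarpa and de Wolf \cite{BRSW12}, building on \cite{KV05,KRT10}, show that the Khot--Vishnoi game with noise rate $\eta$ has entangled value at least $(1-2\eta)^2$ and classical value at most $d^{-\eta/(1-\eta)}$. For $\eta$ near $1/2$ the ratio is $\Omega(d/\log^2d)$. They ask whether another game does better, and they point out as a drawback that the entangled players win only with probability about $1/\log^2d$. For winning probabilities as a function of the dimension, our rounding shows that their ratio is optimal, and our game removes the drawback. Their two bounds yield a strength of only about $0.09\log d$ for the best $\eta$, because strength requires the entangled players to win most of the time.

\subsubsection*{Local models}

Barrett \cite{B02} and Almeida et al.\ \cite{APBTA07} simulate noisy entangled states with a shared random vector. One player favors the outcomes that overlap strongly with this vector, and the other follows the quantum rule. We need only to dominate $P$, not to reproduce it, and this lets both players use thresholds.

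\subsection{Our Techniques}

The upper bound adapts the rounding of Kindler, Kolla and Trevisan \cite{KKT16} for Max 2CSP. They give each value a target probability, realize it by a threshold on a shared Gaussian vector, gather the values that pass in a shortlist, and pick one at random. A pair of values gains a logarithmic factor over independent sampling, and the shortlists remain short even when conditioned on containing that pair.

In our setting there are vectors with $P(a,b|x,y)=d\,|\inner{u_{x,a},v_{y,b}}|^2$ whose squared lengths sum to at most 1 for each question. Sampling answers independently according to squared length already keeps a $1/d$ fraction of $P$. To improve on this with shortlists we make two changes to the scheme of \cite{KKT16}. First, the inner products are amplitudes, so we put a threshold on the modulus of a complex Gaussian. The gain then appears at second order, and it is $\log^2d$. Second, the vectors of one question need not be orthogonal and can be arbitrarily short. We therefore split each target probability between a Gaussian threshold and a private coin.

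The rounding also tells us what an extremal game should look like. It is tight when the relevant squared overlaps are about $1/\log^2d$. If the entangled players are to win almost always, each of Bob's basis vectors should then be a combination of about $\log^2d$ of Alice's. So we give Alice a random orthonormal basis. We pair up its vectors at random, rotate each pair by $45^\circ$, repeat this $2\log\log d+O(1)$ times, and give the result to Bob. The players win if Alice names an ancestor of the vector that Bob names. The mixing step is a form of the parallel Kac walk \cite{LQSYZ24}, and the hidden pairing is suggested by the rich 2-to-1 games of Braverman, Khot and Minzer \cite{BKM21}.

We bound the classical value by Fourier analysis on the orthogonal group. As in Ellis, Kindler, Lifshitz and Minzer \cite{EKLM24}, we import level inequalities from Gaussian space. The coupling we use is the polar decomposition, as in Marcus and Pisier \cite{MP81}. The usual level inequality would require about $\log^4d$ ancestors, because statistics such as $\sum_aU_{1a}^4$ have degree four but decay only as fast as functions of degree two. Such statistics are sums over many columns, however, so they have light tails. A level inequality that exploits this gives the correct exponent.

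Sections~\ref{sec.round} and~\ref{sec.game} describe the rounding and the game, and derive the theorems from five lemmas. Section~\ref{sec.gauss} collects the Gaussian estimates, and the remaining sections prove the lemmas.

\section{The Rounding Algorithm}\label{sec.round}

Let $P$ be $d$-dimensional. We may assume $d\ge e^{12}$, by enlarging the space. The inequality we want is preserved by taking mixtures and by merging answers. So we may also assume that the state is $\sum_i\alpha_i|ii\rangle$, with $\alpha_i\ge0$, and that the POVM elements have rank one, say $e_{x,a}e_{x,a}^*$ and $f_{y,b}f_{y,b}^*$. With $\Psi=\mathrm{diag}(\alpha_i)$, put
\[
u_{x,a}:=d^{-1/4}\Psi^{1/2}e_{x,a},\qquad v_{y,b}:=d^{-1/4}\Psi^{1/2}\overline{f_{y,b}} .
\]
Then $P(a,b|x,y)=d\,|\inner{u_{x,a},v_{y,b}}|^2$. We discard zero vectors. Since $\sum_au_{x,a}u_{x,a}^*=\Psi/\sqrt d$ and $\sum_i\alpha_i^2=1$, we have
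\begin{equation}\label{eq.frame}
\sum_a\norm{u_{x,a}}^2\le1,\qquad\sum_au_{x,a}u_{x,a}^*\preceq d^{-1/2}I,
\end{equation}
and likewise for Bob.

The target probability of the answer $a$ is $p_{x,a}:=\norm{u_{x,a}}^2$. Let $t:=\frac14\ln d\ge3$. The players share a standard complex Gaussian vector $g$, so that $\Pr[|\inner{g,u}|^2\ge s]=e^{-s}$ for unit $u$. For each $a$, Alice tosses a private coin that comes up heads with probability $e^tp_{x,a}$, which is at most 1 by \eqref{eq.frame}. Her shortlist is
\[
L_x:=\{a:\ |\inner{g,u_{x,a}}|^2\ge t\norm{u_{x,a}}^2\text{ and the coin of $a$ is heads}\}.
\]
Thus $\Pr[a\in L_x]=p_{x,a}$. She returns a uniform element of $L_x$, or an arbitrary answer if $L_x$ is empty. Bob forms $L_y$ and answers in the same way. Let $Q$ be the resulting local behavior.

\subsection{Analysis of the Algorithm}

As in \cite{KKT16}, we bound the chance that a pair is shortlisted and then the competition it faces. Both lemmas are proved in Section~\ref{sec.lists}.

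\begin{lemma}\label{lem.pair}
For all $x,y,a,b$, we have $\Pr[a\in L_x\wedge b\in L_y]\ge t^2|\inner{u_{x,a},v_{y,b}}|^2$.
\end{lemma}

\begin{lemma}\label{lem.short}
For all $x,y,a,b$, we have $\E\big[\frac1{|L_x||L_y|}\ \big|\ a\in L_x\wedge b\in L_y\big]\ge\frac1{200}$.
\end{lemma}

\begin{theorem}\label{th.round}
For every $d$-dimensional behavior $P$ there is a local behavior $Q$ such that
\[
Q(a,b|x,y)\ge\Omega\left(\frac{\log^2d}{d}\right)P(a,b|x,y)\qquad\text{for all }x,y,a,b.
\]
\end{theorem}

\begin{proof}
Multiplying the two lemmas gives $Q(a,b|x,y)\ge\frac{t^2}{200\,d}P(a,b|x,y)$.
\end{proof}

\section{The Game}\label{sec.game}

From now on $d$ is even and sufficiently large, and $C$ denotes absolute constants. We set
\[
\ell:=\ln d,\qquad\delta:=d^{-1/20},\qquad\eta:=d^{-1/3},\qquad m_1:=\lfloor d^{1/10}\rfloor .
\]
Group the indices $1,\ldots,d$ into \emph{pairs} $\{1,2\},\{3,4\},\ldots$, and let $B$ be the block-diagonal matrix that acts on each pair as $\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$.

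We add a little noise using the heat kernel of $SO(d)$. This gives a random $W\in SO(d)$, whose law is invariant under conjugation by $O(d)$, such that in the irreducible representation $\rho$ of highest weight $\lambda$,
\begin{equation}\label{eq.heat}
\E\rho(W)=e^{-\delta c_\lambda/d}I,\qquad c_\lambda=\sum_{i=1}^{d/2}\lambda_i(\lambda_i+d-2i).
\end{equation}
The integers $|\lambda_i|$ are non-increasing, so Chebyshev's sum inequality gives
\begin{equation}\label{eq.casimir}
c_\lambda\ge\sum_i|\lambda_i|(d+1-2i)\ge\frac d2\sum_i|\lambda_i| .
\end{equation}

The game has a parameter $j=2\log\ell+O(1)$, to be fixed below. The referee draws, independently, a Haar-random $U\in O(d)$, uniformly random signed permutation matrices $\Sigma_1,\ldots,\Sigma_{j+1}$, and $W$. Let
\[
Z:=(\Sigma_1B)\cdots(\Sigma_jB)\,\Sigma_{j+1}.
\]
Alice receives $U$ and Bob receives $V:=UZW$. They answer $a,b\in[d]$, and they win if the $(a,b)$ entry of $|\Sigma_1B|\cdots|\Sigma_jB|\,|\Sigma_{j+1}|$ is nonzero, where absolute values are taken entrywise. We make the question sets finite at the end.

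\subsection{Analysis of the Game}

Let $M$ be the group of signed permutation matrices $\Sigma$ with $\Sigma e_1=\pm e_1$. Call $f:O(d)\to[0,1]$ \emph{balanced} if $\E f=1/d$ and $f(U\Sigma)=f(U)$ for all $\Sigma\in M$. Define
\[
Tf(U):=\E_{\Sigma\in M}f(U\Sigma B),\qquad Nf(U):=\E_Wf(UW).
\]
These are commuting contractions of $L^2$, and they map balanced functions to balanced functions. Since $B^2=I$, the operator $T$ is self-adjoint on $M$-invariant functions. The first lemma is proved in Section~\ref{sec.reduce}.

\begin{lemma}\label{lem.reduce}
The winning probability of any measurable classical strategy is at most $2^jd\,\inner{F,T^jNG}$ for some balanced $F$ and $G$.
\end{lemma}

We recall some representation theory; see \cite[Chapters 5, 9 and 10]{GW09}. Let $m\le m_1$. A tensor in $(\R^d)^{\otimes m}$ is \emph{traceless} if its contraction over any two positions vanishes. The orthogonal projection $\Pi$ onto traceless tensors commutes with every $U^{\otimes m}$. The traceless tensors decompose into irreducible representations $\mathcal V_\lambda$ of $O(d)$, one for each partition $\lambda$ of $m$, and we say these have \emph{level} $m$. The multiplicity of $\mathcal V_\lambda$ is the number $n_\lambda$ of standard tableaux of shape $\lambda$. The restriction of $\mathcal V_\lambda$ to $SO(d)$ is irreducible with highest weight $\lambda$, and its only other extension to $O(d)$ is $\det\otimes\mathcal V_\lambda$. Finally, $\mathcal V_\lambda$ lies in the Schur module of shape $\lambda$, so the hook-content formula gives $\dim\mathcal V_\lambda\le n_\lambda(d+m)^m/m!$.

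Let $D$ act on the copies of $\mathcal V_\lambda$ as the scalar $\dim\mathcal V_\lambda/n_\lambda$, so that $\norm D\le e\,d^m/m!$. For a real function $f$, define the $d^m\times d^m$ matrices
\[
\hat f_m:=\Pi\,\E[f(U)U^{\otimes m}],\qquad A_m(f):=D^{1/2}\hat f_m .
\]
By Plancherel's formula, level $m$ contributes $\inner{A_m(f),A_m(g)}$ to $\inner{f,g}$. Here and below, $A_m(f)$ and the other Fourier matrices carry the Frobenius inner product and norm.

The rows of $A_m(f)$ are traceless tensors. If $f$ is $M$-invariant, they are also \emph{invariant}, meaning fixed by $\Sigma^{\otimes m}$ for all $\Sigma\in M$. In that case
\[
A_m(Tf)=A_m(f)\,T_m,\qquad T_m:=P_MB^{\otimes m}P_M,\qquad P_M:=\E_{\Sigma\in M}\Sigma^{\otimes m}.
\]
The matrix $T_m$ is symmetric and preserves the space of traceless invariant tensors.

For a tuple $i\in[d]^m$, let $q(i)$ be the number of distinct values other than 1 that occur in it. Call $i$ \emph{heavy} if each of these values occurs at least four times. For $0\le q\le m/4$, let $J_q$ be the coordinate projection onto heavy tuples with $q(i)=q$. The next two lemmas are proved in Sections~\ref{sec.mix} and~\ref{sec.level}.

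\begin{lemma}\label{lem.mix}
Let $1\le m\le m_1$ and $1\le k\le\ell$. For traceless invariant tensors $\tau,\tau'$,
\[
\Big|\inner{\tau,T_m^k\tau'}-\sum_{q\le m/4}2^{-k(m/2-q)}\inner{J_q\tau,J_q\tau'}\Big|\le\eta\norm\tau\norm{\tau'}.
\]
In particular $\norm{T_m\tau}\le(2^{-m/4}+\eta)\norm\tau$.
\end{lemma}

\begin{lemma}\label{lem.level}
There is a constant $K\ge1$ such that for all balanced $f$, all $1\le m\le m_1$ and all $q\le m/4$,
\[
\norm{A_m(f)}^2\le K^md^{-11/6},\qquad\norm{A_m(f)J_q}^2\le K^m\ell^{\,m-2q}d^{-2}.
\]
\end{lemma}

\begin{theorem}\label{th.game}
For every $d\ge2$ there is a finite two-prover game that can be won with probability $1-O(d^{-1/20})$ using a maximally entangled state of local dimension at most $d$, and whose classical value is $O(\log^2d/d)$.
\end{theorem}

\begin{proof}
It suffices to treat large even $d$. Take $j=k+2j_0$, where $k$ and $j_0$ are the least integers with $2^k\ge(4K)^4\ell^2$ and $2^{j_0/4}\ge2K$. Then $2^j=O(\ell^2)$.

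\paragraph{Entangled players.} They measure $d^{-1/2}\sum_i|ii\rangle$ in the bases formed by the columns of $U$ and of $V$. The outcome is $(a,b)$ with probability $(ZW)_{ab}^2/d$. Every losing pair has $Z_{ab}=0$. So by \eqref{eq.heat} they lose with probability at most
\[
\frac1d\E\norm{ZW-Z}_F^2=2-\frac2d\E\tr W\le2\delta .
\]

\paragraph{Classical players.} By Lemma~\ref{lem.reduce} it is enough to prove $\inner{F,T^jNG}=O(d^{-2})$ for balanced $F,G$. The operators $T$ and $N$ preserve isotypic components, so we consider these separately. The trivial representation contributes $d^{-2}$.

The representations $\det\otimes\mathcal V_\lambda$ with $|\lambda|\le m_1$ contribute nothing, since they have no nonzero $M$-invariant vector. Indeed, $M$ contains all sign changes, so such a vector would be supported on $m$-tuples in which each of the $d$ values occurs an odd number of times, and $m<d$. On every other representation outside levels $0,\ldots,m_1$, the norm of $N$ is at most $e^{-\delta m_1/2}\le1/d$ by \eqref{eq.heat} and \eqref{eq.casimir}. Together these contribute at most $\norm F_2\norm G_2/d\le d^{-2}$.

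For the remaining levels put $F':=T^{j_0}F$ and $G':=T^{j_0}NG$. These functions are balanced, and $\inner{F,T^jNG}=\inner{F',T^kG'}$. Apply Lemma~\ref{lem.mix} row by row and use Cauchy--Schwarz. Level $m$ contributes at most
\begin{equation}\label{eq.split}
\sum_{q\le m/4}2^{-k(m/2-q)}\norm{A_m(F')J_q}\norm{A_m(G')J_q}+\eta\norm{A_m(F')}\norm{A_m(G')}.
\end{equation}
By Lemma~\ref{lem.level} and the choice of $k$, the sum over $q$ is at most
\[
d^{-2}K^m\sum_{q\le m/4}(\ell^2/2^k)^{m/2-q}\le d^{-2}(1+m/4)4^{-m},
\]
whose total over $m$ is $O(d^{-2})$.

For the last term of \eqref{eq.split}, note that $2^{-m/4}+\eta\le\max\{2^{-m/8},13\eta\}$. To see this, distinguish whether or not $\eta\le(2^{1/8}-1)2^{-m/4}$. So by Lemma~\ref{lem.mix} that term is at most
\[
\eta\big(2^{-mj_0/4}+(13\eta)^2\big)\norm{A_m(F)}\norm{A_m(NG)}.
\]
By Lemma~\ref{lem.level} and the choice of $j_0$, the first summand has total at most $\eta d^{-11/6}\le d^{-2}$ over $m$. By Plancherel's formula, the second has total at most $169\eta^3\norm F_2\norm G_2\le169d^{-2}$.

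\paragraph{Finite questions.} Partition $O(d)$ into finitely many Borel cells of small diameter, and tell the players only the cells $x,y$ containing $U,V$. This cannot help classical players. Entangled players use a fixed basis from each cell, and they lose with probability at most $3\delta$ if the cells are small enough. Let $w(a,b|x,y)$ be the conditional probability that the referee accepts $(a,b)$. Accepting exactly when $w\ge1/2$ gives a deterministic predicate. This at most doubles both the classical winning probability and the entangled losing probability.
\end{proof}

\begin{theorem}[Main]\label{th.main}
$S(d)=\log d-2\log\log d\pm O(1)$.
\end{theorem}

\begin{proof}
For the behavior $Q$ of Theorem~\ref{th.round}, every term $\log(P/Q)$ is at most $\log d-2\log\log d+O(1)$. This gives the upper bound.

For the lower bound, let $\pi$ be the question distribution of a game of classical value $\omega$, and suppose $P$ wins with probability $w$. Relative entropy can only decrease if we record just whether the players won. Hence
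\begin{equation}\label{eq.dp}
S(P)\ge w\log(1/\omega)-1 .
\end{equation}
Now use Theorem~\ref{th.game} and the fact that $d^{-1/20}\log d=O(1)$.
\end{proof}

\section{Gaussian Estimates}\label{sec.gauss}

The first claim below is used for the rounding and the other two for the game. We rely on the Hermite decomposition and on hypercontractivity \cite[Chapters 9 and 11]{O14}: if $h$ is a combination of Hermite monomials of degree $m$ and $p\ge2$, then $\norm h_p\le(p-1)^{m/2}\norm h_2$.

\begin{claim}\label{cl.pair}
Let $u,v$ be unit vectors with $|\inner{u,v}|=r$, and let $g$ be a standard complex Gaussian vector. Then
\[
\Pr\big[|\inner{g,u}|^2\ge t\wedge|\inner{g,v}|^2\ge t\big]\ge e^{-2t}(1+t^2r^2).
\]
\end{claim}

\begin{proof}
Changing the phase of $v$, we may assume $\inner{u,v}=r$. Let $\phi$ be the indicator of $|z|^2\ge t$ on $\C=\R^2$, and let $\phi_m$ be its Hermite part of degree $m$. The probability equals $\sum_mr^m\norm{\phi_m}_2^2$, and $\phi_0=e^{-t}$. The function $|z|^2-1$ has Hermite degree two and norm one, and its inner product with $\phi$ is $te^{-t}$. So $\norm{\phi_2}_2\ge te^{-t}$.
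\end{proof}

Next, let $X$ be a $d\times d$ matrix of independent real standard Gaussians, with columns $X_1,\ldots,X_d$. For a function $\phi(X)$, let $\phi_m$ be its Hermite part of degree $m$. Let $\phi_{m,q}$ consist of the terms of $\phi_m$ that involve exactly $q$ of the columns $X_2,\ldots,X_d$, each with degree at least four.

\begin{claim}[Level inequality for symmetric functions]\label{cl.level}
Suppose that $0\le\phi\le1$, that $\E\phi=1/d$, and that $\phi$ is invariant under permutations of $X_2,\ldots,X_d$. Then for $1\le m\le m_1$,
\[
\norm{\phi_m}_2^2\le11^md^{-11/6},\qquad\norm{\phi_{m,q}}_2^2\le C^m\ell^{\,m-2q}d^{-2}.
\]
\end{claim}

\begin{proof}
If $h$ is an orthogonal projection of $\phi$ and $p\ge2$, H\"older's inequality gives
\[
\norm h_2^2=\inner{\phi,h}\le d^{-1+1/p}\norm h_p .
\]
Hypercontractivity with $p=12$ gives the first bound. For the second, take $p=\ell$ and $h=\phi_{m,q}$. It suffices to prove
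\begin{equation}\label{eq.moment}
\norm h_p\le C^mp^{m/2-q}\norm h_2 .
\end{equation}
For $q=0$ this is hypercontractivity, so let $q\ge1$ and $n:=\lfloor(d-1)/q\rfloor$. Note that $n\ge p^4$ and $n^{1/p}\le e$.

We start with a sum $\xi=\sum_v\theta(X_v)$ over $n$ columns, where $\theta$ has Hermite degree $r\ge4$. Rosenthal's inequality holds with constant $O(p)$ \cite{JSZ85}. Together with hypercontractivity it gives
\begin{equation}\label{eq.rosenthal}
\norm\xi_p\le Cp\big(\sqrt n\norm\theta_2+n^{1/p}\norm\theta_p\big)\le Cp\big(1+e\,p^{r/2-2}\big)\norm\xi_2\le4Cp^{r/2-1}\norm\xi_2 .
\end{equation}

Inequalities of the form $\norm\cdot_p\le c\norm\cdot_2$ tensorize. Namely, suppose they hold with constants $c_1,c_2$ on two linear spaces of functions of independent variables $z_1,z_2$. Then every $\xi$ in the tensor product satisfies, by Minkowski's inequality,
\[
\norm\xi_p\le c_1\big\|\norm\xi_{L^2(z_1)}\big\|_{L^p(z_2)}\le c_1\big\|\norm\xi_{L^p(z_2)}\big\|_{L^2(z_1)}\le c_1c_2\norm\xi_2 .
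\]

Now choose at random $q$ disjoint classes of $n$ columns each from $X_2,\ldots,X_d$. Let $h'$ consist of the terms of $h$ that involve one column from each class. Every term is kept with the same probability
\[
\beta=n^q\Big/\binom{d-1}q\ge\frac{q!}{(2q)^q}\ge(2e)^{-q},
\]
so $h$ is $\beta^{-1}$ times the average of $h'$ over the choice of classes. Split $h'$ into at most $2^m$ parts according to its degree $r_0$ in $X_1$ and its degrees $r_1,\ldots,r_q$ in the classes. Each part has $L^2$ norm at most $\norm h_2$, and is invariant under permutations within each class. It therefore lies in the tensor product of the functions of $X_1$ of Hermite degree $r_0$ with $q$ spaces of the kind treated in \eqref{eq.rosenthal}. Its $L^p$ norm is thus at most
\[
p^{r_0/2}\prod_{s=1}^q\big(4Cp^{r_s/2-1}\big)\norm h_2=(4C)^qp^{m/2-q}\norm h_2 .
\]
The triangle inequality gives \eqref{eq.moment}.
\end{proof}

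Write the polar decomposition of $X$ as $X=\sqrt d\,RU$, where $R=(XX^{\mathsf T}/d)^{1/2}$. The law of $X$ is invariant under orthogonal maps on either side. So $U$ is Haar-random and independent of $R$, and the law of $R$ is invariant under conjugation by $O(d)$.

\begin{claim}[The radial factor]\label{cl.radial}
For $1\le m\le m_1$, the matrix $\bar R:=\E R^{\otimes m}$ commutes with $\Pi$, and $\norm{\bar R\tau}\ge\frac123^{-m/2}\norm\tau$ for every traceless $\tau$.
\end{claim}

\begin{proof}
The matrix $\bar R$ commutes with the action of $O(d)$. By the first fundamental theorem of invariant theory for $O(d)$, it is a linear combination of products of Kronecker deltas, one product for each perfect matching of its $2m$ indices. A matching that joins two input indices vanishes on traceless tensors. The other matchings permute the $m$ positions. So on traceless tensors $\bar R$ acts as $\sum_\sigma c_\sigma\sigma$, a combination of permutations. In particular it preserves these tensors, and since it is symmetric it commutes with $\Pi$. Reading off entries with $m$ distinct row indices shows that, with a suitable indexing of the permutations,
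\[
c_\sigma=\E\prod_{s=1}^mR_{s,\sigma(s)} .
\]

We have $\E R=\kappa I$ for some $\kappa$. From $\E\tr R^2=d$, $\E\tr R^4=2d+1$ and H\"older's inequality we get $\kappa\ge3^{-1/2}$. The map $X\mapsto(XX^{\mathsf T})^{1/2}$ is $\sqrt2$-Lipschitz in the Frobenius norm \cite{AY81}. By Gaussian concentration, every entry of $R-\kappa I$ therefore has $L^m$ norm at most $\varepsilon:=C\sqrt{m/d}$. Expanding the products and applying H\"older's inequality to each term,
\[
|c_{\rm id}-\kappa^m|+\sum_{\sigma\ne\rm id}|c_\sigma|\le\sum_\sigma\prod_{s=1}^m\big(\kappa\mathbf 1_{\sigma(s)=s}+\varepsilon\big)-\kappa^m\le(\kappa+m\varepsilon)^m-\kappa^m .
\]
This is at most $\kappa^m/2$, because $m^2\varepsilon=O(d^{-1/4})$. Permutations are isometries, so the claim follows.
\end{proof}

\section{Proofs of Lemmas \ref{lem.pair} and \ref{lem.short}}\label{sec.lists}

Write $u=u_{x,a}$ and $v=v_{y,b}$.

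\begin{proof}[Proof of Lemma~\ref{lem.pair}]
Both coins are heads with probability $e^{2t}\norm u^2\norm v^2$, independently of $g$. Multiplying by the bound of Claim~\ref{cl.pair} gives $\norm u^2\norm v^2+t^2|\inner{u,v}|^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.short}]
Let $h$ be the projection of $g$ onto the span of $u$ and $v$. The event $\mathcal E=\{a\in L_x\wedge b\in L_y\}$ depends only on $h$ and on the coins of $a$ and $b$. Both thresholds are passed with probability at least $e^{-2t}$, by Claim~\ref{cl.pair}. Also $\norm h^2$ is a sum of at most two independent standard exponentials. Since $t\ge3$,
\[
\Pr\big[\norm h^2>3t\ \big|\ \mathcal E\big]\le e^{2t}(1+3t)e^{-3t}\le\tfrac12 .
\]

Condition on $\mathcal E$ and on a value of $h$ with $\norm h^2\le3t$. For an answer $c\ne a$ of Alice, let $\hat u_c:=u_{x,c}/\norm{u_{x,c}}$. Then $\inner{g,\hat u_c}$ is $\inner{h,\hat u_c}$ plus a centered complex Gaussian of variance at most 1.

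If $|\inner{h,\hat u_c}|^2\le1/t$, then $c$ passes the threshold with probability at most $e^{-(\sqrt t-1/\sqrt t)^2}\le e^{2-t}$. So it enters $L_x$ with probability at most $e^2p_{x,c}$. These answers contribute at most $e^2$ to the expected size of $L_x$.

For the other answers we use only the coin. By \eqref{eq.frame} they contribute at most
\[
e^t\sum_cp_{x,c}\cdot t\,|\inner{h,\hat u_c}|^2\le te^td^{-1/2}\norm h^2\le3t^2e^{-t}<\tfrac32 .
\]

Counting $a$ itself, the conditional expectation of $|L_x|$ is below 10. The same holds for $|L_y|$. The function $(s,s')\mapsto1/(ss')$ is convex on the positive quadrant, so the conditional expectation of $1/(|L_x||L_y|)$ is at least $1/100$.
\end{proof}

\section{Proof of Lemma \ref{lem.reduce}}\label{sec.reduce}

Let $F_a(U)$ and $G_b(V)$ be the probabilities with which the players give the answers $a$ and $b$. The game is unchanged if the columns of one player's question are permuted and re-signed, and that player's answers are relabeled accordingly. For Alice this operation is absorbed by $\Sigma_1$. For Bob it is absorbed by $\Sigma_{j+1}$, using the conjugation invariance of $W$. Averaging over these symmetries, we may assume that both strategies are \emph{equivariant}: $F_a(U\Sigma)=F_{a'}(U)$ whenever $\Sigma$ is a signed permutation with $\Sigma e_a=\pm e_{a'}$, and likewise for Bob. Then $F:=F_1$ and $G:=G_1$ are balanced.

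Define $G^{(0)}_b:=NG_b$ and
\[
G^{(i+1)}_a(U):=\E_\Sigma\sum_b(\Sigma B)_{ab}^2\,G^{(i)}_b(U\Sigma B),
\]
where $\Sigma$ is a uniformly random signed permutation. Each $G^{(i)}$ is equivariant. The indicator that $(a,b)$ wins is at most the number of paths from $a$ to $b$ through nonzero entries of $\Sigma_1B,\ldots,\Sigma_jB,\Sigma_{j+1}$. The nonzero entries of $\Sigma B$ have square $1/2$, and the last factor only relabels Bob's answers. So the winning probability is at most
\[
2^j\,\E_U\sum_aF_a(U)G^{(j)}_a(U)=2^jd\,\inner{F,G^{(j)}_1}.
\]

It remains to check that $G^{(i+1)}_1=TG^{(i)}_1$. Condition on the index $c$ with $\Sigma e_c=\pm e_1$. Then $(\Sigma B)_{1b}^2$ is $1/2$ for the two indices $b$ in the pair of $c$, and 0 for all others. For each of these two indices there are signed permutations $\Gamma,\Gamma'$ with
\[
\Gamma e_1=\pm e_c,\qquad\Gamma'e_1=\pm e_b,\qquad\Gamma B=B\Gamma' .
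\]
They exist because permutations of whole pairs commute with $B$, and because within a pair conjugation by $B$ exchanges $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. By equivariance,
\[
G^{(i)}_b(U\Sigma B)=G^{(i)}_1(U\Sigma B\Gamma')=G^{(i)}_1(U\Sigma\Gamma B).
\]
Given $c$, the matrix $\Sigma\Gamma$ is uniform in $M$, so the right side averages to $TG^{(i)}_1(U)$. \qed

\section{Proof of Lemma \ref{lem.mix}}\label{sec.mix}

An invariant tensor is supported on tuples in which every value occurs an even number of times. Its entries do not change when the values $2,\ldots,d$ are permuted. Let $\Lambda$ multiply the entry with index $i$ by $2^{-(m/2-q(i))}$. On the support of an invariant tensor $q(i)\le m/2$, so $\Lambda$ is a contraction of the space of invariant tensors. The lemma will follow from two claims.

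\begin{claim}\label{cl.diag}
On invariant tensors, $T_m-\Lambda$ has operator norm at most $4m/\sqrt d$.
\end{claim}

\begin{proof}
Call $i$ \emph{separated} if no two distinct elements of the set $\{1,i_1,\ldots,i_m\}$ form a pair. Let $\tau,\tau'$ be invariant unit tensors, and let $\tau_\circ,\tau'_\circ$ be their restrictions to separated tuples. A random permutation of $2,\ldots,d$ sends two given distinct values to a pair with probability $1/(d-1)$. On the support of $\tau$, the set above has at most $m/2+1$ elements. So by invariance and a union bound $\norm{\tau-\tau_\circ}^2\le m^2/d$, and likewise for $\tau'$.

Let $i,i'$ be separated tuples in the supports of $\tau,\tau'$, with $\prod_sB_{i_si'_s}\ne0$. Then $i_s$ and $i'_s$ lie in the same pair for every $s$. Hence $i'$ arises from $i$ by replacing some of its $q(i)$ values other than 1, in all their occurrences, by their partners. Each of these $2^{q(i)}$ replacements gives a separated tuple with $\tau'_{i'}=\tau'_i$. Each has $\prod_sB_{i_si'_s}=2^{-m/2}$, since all multiplicities are even. Therefore
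\[
\inner{\tau_\circ,B^{\otimes m}\tau'_\circ}=\inner{\tau_\circ,\Lambda\tau'_\circ}.
\]
Replacing $\tau_\circ,\tau'_\circ$ by $\tau,\tau'$ changes each side by at most $2m/\sqrt d$, and $\inner{\tau,B^{\otimes m}\tau'}=\inner{\tau,T_m\tau'}$.
\end{proof}

\begin{claim}\label{cl.heavy}
If $\tau$ is traceless and invariant, its restriction to the tuples that are not heavy has squared norm at most $(m^3/d)\norm\tau^2$.
\end{claim}

\begin{proof}
In a tuple of the support that is not heavy, some value other than 1 occurs exactly twice. Fix two positions, and fix the values in the other $m-2$ positions. Let $I$ consist of these values together with 1, so that $|I|\le m$. Let $z_v$ be the entry of $\tau$ with the value $v$ in both chosen positions. Tracelessness says that $\sum_vz_v=0$, and by invariance all $z_v$ with $v\notin I$ are equal. Hence
\[
\sum_{v\notin I}z_v^2=\frac1{d-|I|}\Big(\sum_{v\in I}z_v\Big)^2\le\frac{2m}d\sum_{v\in I}z_v^2 .
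\]
Sum this over the values in the other positions and over the $\binom m2$ choices of two positions.
\end{proof}

Both $T_m$ and $\Lambda$ are contractions of the invariant tensors. So Claim~\ref{cl.diag} shows that $T_m^k-\Lambda^k$ has norm at most $4km/\sqrt d$ there. The heavy tuples contribute to $\inner{\tau,\Lambda^k\tau'}$ exactly the sum in the lemma. By Claim~\ref{cl.heavy}, the others contribute at most $(m^3/d)\norm\tau\norm{\tau'}$ in absolute value. For large $d$,
\[
4km/\sqrt d+m^3/d\le4\ell d^{-2/5}+d^{-7/10}\le\eta .
\]
This proves the first assertion. The second follows by taking $k=1$ and $\tau'=T_m\tau$, since $m/2-q\ge m/4$. \qed

\section{Proof of Lemma \ref{lem.level}}\label{sec.level}

Lift $f$ to Gaussian space by setting $\phi(X):=f(U)$, where $X=\sqrt d\,RU$. Permuting the columns of $X$ permutes those of $U$, so $\phi$ satisfies the hypotheses of Claim~\ref{cl.level}.

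Let $\mathrm{He}_m(X)$ be the $d^m\times d^m$ matrix whose entries are the degree-$m$ Hermite parts of the entries of $X^{\otimes m}$. Put $Y:=\E[\phi(X)\mathrm{He}_m(X)]$. The entry of $Y$ with column index $i$ corresponds to a Hermite monomial in the columns $X_{i_1},\ldots,X_{i_m}$, with these multiplicities. So Parseval's identity gives
\begin{equation}\label{eq.parseval}
\norm Y^2=m!\,\norm{\phi_m}_2^2,\qquad\norm{YJ_q}^2=m!\,\norm{\phi_{m,q}}_2^2 .
\end{equation}

By Wick's formula, every term of $X^{\otimes m}-\mathrm{He}_m(X)$ contains a Kronecker delta between two row indices. Multiplication by $\Pi$ on the left annihilates such terms. Using the independence of $R$ and $U$, and Claim~\ref{cl.radial},
\[
\Pi Y=\Pi\,\E[\phi(X)X^{\otimes m}]=d^{m/2}\,\Pi\bar R\,\E[f(U)U^{\otimes m}]=d^{m/2}\bar R\hat f_m .
\]
Let $J$ be either the identity or $J_q$. The columns of $\hat f_mJ$ are traceless, so Claim~\ref{cl.radial} gives $\norm{YJ}\ge\frac12(d/3)^{m/2}\norm{\hat f_mJ}$. Therefore
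\[
\norm{A_m(f)J}^2\le\frac{e\,d^m}{m!}\norm{\hat f_mJ}^2\le4e\cdot3^m\,\frac{\norm{YJ}^2}{m!}.
\]
Both bounds now follow from \eqref{eq.parseval} and Claim~\ref{cl.level}. \qed

\section{Appendix}

\subsection{The strength of a pure state}

For a finite-dimensional state $\psi$, let $S(\psi)$ be the supremum of $S(P)$ over the behaviors obtained by measuring it. If $\psi=\sum_i\alpha_i|ii\rangle$, its entropy of entanglement is $E(\psi)=-\sum_i\alpha_i^2\log\alpha_i^2$.

\begin{corollary}
For every bipartite pure state, $\lim_{n\to\infty}S(\psi^{\otimes n})/n=E(\psi)$.
\end{corollary}

\begin{proof}
The upper bound is that of \cite{HM15}. The state $\sigma=\sum_i\alpha_i^2|ii\rangle\langle ii|$ is separable, so measuring $\sigma^{\otimes n}$ gives a local behavior. The quantum relative entropy of $\psi^{\otimes n}$ with respect to $\sigma^{\otimes n}$ is $nE(\psi)$, and measurement cannot increase it.

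For the lower bound, assume $E=E(\psi)>0$ and fix $0<\varepsilon<E/2$. We use entanglement concentration \cite{BBPS96}, which needs no communication. Each player measures how many times each Schmidt index occurs among the $n$ copies. They obtain the same result, and with probability $1-o(1)$ they are left with a maximally entangled state of some dimension $d'\ge2^{n(E-\varepsilon)}$.

Let $d$ be the largest even integer not exceeding $2^{n(E-2\varepsilon)}$. The players divide the $d'$ basis vectors into groups of size $d$ and a remainder, and measure which group they are in. Except with probability $d/d'=o(1)$, they now share a maximally entangled state of dimension $d$. They can thus win the game of Theorem~\ref{th.game} with probability $1-o(1)$. By \eqref{eq.dp}, $S(\psi^{\otimes n})\ge(1-o(1))\,n(E-2\varepsilon)$, and $\varepsilon$ was arbitrary.
\end{proof}

\end{document}
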